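\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ds}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\crJ}{{\mathfrak{cr}}}
\newcommand{\Scal}{\mathit{Scal}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Volume forms and weighted extremal Sasaki metrics]
{Holomorphic volume forms\\ and weighted extremal Sasaki metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov and Calderbank proved that if two Sasaki structures on a CR
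$(2m+1)$-manifold commute, then one is extremal precisely when the other is
weighted extremal with weight $m+2$. Their proof rests on the transformation
law for Tanaka--Webster curvature. We give a short self-contained proof in
which no connection appears. A suitable local holomorphic volume form on one
Sasaki--Reeb quotient determines one on the other, and the theorem follows by
comparing their norms.
\end{abstract}

\maketitle

\section*{Introduction}

A function $f$ on a K\"ahler manifold $(M,g,J,\omega)$ is a \emph{Killing
potential} if $J\grad_g f$ is a Killing vector field, and
Calabi~\cite{calabi} calls $g$ \emph{extremal} when $\Scal(g)$ is such a
function. Weighted versions of this condition arise on replacing $\Scal(g)$ by
\begin{equation}\label{eq:weighted}
\Scal_{f,\nu}(g):=f^2\Scal(g)-2(\nu-1)f\Delta_g f-\nu(\nu-1)|\d f|_g^2,
\end{equation}
where $f$ is a Killing potential, $\nu\in\R$ and $\Delta_g=-\dv\grad_g$.
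Apostolov and Calderbank~\cite{AC} discovered that in complex dimension $m$,
the weight $\nu=m+2$ describes the extremal Sasaki structures of~\cite{BGS}.
Their theorem allows irregular Sasaki structures to be studied on a regular
quotient, see e.g.~\cite{ACL,JP}. The purpose of this note is to derive it
from the formula $-i\partial\bar\partial\log\det(g_{j\bar k})$ for the Ricci
form of a K\"ahler metric. We begin with the setting of~\cite{AC}.

Let $(N,\Ds,J)$ be a strictly pseudo-convex CR manifold of dimension
$2m+1\geq3$, and let $\eta_\Ds\colon TN\to TN/\Ds$ be the projection. As $\Ds$
is a contact distribution, a vector field $Z$ preserving $\Ds$ is determined
by the section $\xi=\eta_\Ds(Z)$, and we write $Z=X_\xi$. The sections $\xi$
for which $X_\xi$ also preserves $J$ form a Lie algebra $\crJ(N,\Ds,J)$, with
the bracket of vector fields. A nowhere zero $\chi\in\crJ(N,\Ds,J)$ defines a
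contact form $\eta_\chi=\chi^{-1}\eta_\Ds$ with Reeb field $X_\chi$. It is a
\emph{Sasaki structure}, written $\chi\in\crJ_+(N,\Ds,J)$, if
$g_\chi:=\d\eta_\chi(\cdot,J\cdot)$ is positive definite on $\Ds$.

The local orbit spaces of $X_\chi$ are then K\"ahler manifolds
$(M,g,J,\omega)$, called \emph{Sasaki--Reeb quotients} (see~\cite{BG}). The
projection identifies each fibre of $(\Ds,g_\chi,J)$ with a fibre of
$(TM,g,J)$, and pulls $\omega$ back to $\d\eta_\chi$. We do not distinguish
functions and forms on a quotient from their pullbacks to $N$; in particular
$\Scal(g)$ defines a function $\Scal(g_\chi)$ on $N$. If
$\xi=f\chi\in\crJ(N,\Ds,J)$ commutes with $\chi$, then $f$ is a Killing
potential on $M$, as we check in Section~\ref{s:proofs}. Hence
\eqref{eq:weighted} also defines a function on $N$, denoted
$\Scal_{\xi,\nu}(g_\chi)$.

\begin{defn}[\cite{AC}]\label{d:extremal}
The Sasaki structure $\chi$ is \emph{extremal} if $\Scal(g_\chi)\,\chi$
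belongs to $\crJ(N,\Ds,J)$, and \emph{$(\xi,\nu)$-extremal} if
$\Scal_{\xi,\nu}(g_\chi)\,\chi$ does.
\end{defn}

Now let $\chi$ and $\xi=f\chi$ be commuting Sasaki structures, so that $f>0$.
Near a given point of $N$, denote their Sasaki--Reeb quotients by
$(M,g,J,\omega)$ and $(\tilde M,\tilde g,J,\tilde\omega)$, and set
\[
X=X_\chi,\qquad Y=X_\xi,\qquad \eta=\eta_\chi,\qquad
\tilde\eta=\eta_\xi=\eta/f,\qquad K=J\grad_g f.
\]
We compare two things on $M$ and $\tilde M$. The first is the laplacian.

\begin{lemma}\label{l:laplacian}
If $\d v(X)=\d v(Y)=0$, then
$\Delta_{\tilde g}v=f\Delta_g v+m\ip{\d f,\d v}_g$.
\end{lemma}

The second is the norm of a \emph{holomorphic volume form}, by which we mean a
nowhere zero holomorphic $m$-form. This is where the number $m+2$ comes from.

\begin{lemma}\label{l:volume}
Let $\Theta$ be a holomorphic volume form on $M$ with $\cL_K\Theta=0$. Then
$\tilde\Theta:=\iota_Y(\eta\wedge\Theta)$ is a holomorphic volume form on
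$\tilde M$, and the functions $h=\log|\Theta|^2_g$ and
$\tilde h=\log|\tilde\Theta|^2_{\tilde g}$ satisfy
\begin{equation}\label{eq:h}
\tilde h=h+(m+2)\log f,\qquad \ip{\d f,\d h}_g=\Delta_g f.
\end{equation}
\end{lemma}

The two scalar curvatures are $-\Delta_g h$ and $-\Delta_{\tilde g}\tilde h$,
so substituting the second lemma into the first yields the identity of
Apostolov and Calderbank.

\begin{lemma}\label{l:scal}
$\Scal(g_\xi)\,\xi=\Scal_{\xi,m+2}(g_\chi)\,\chi$ on $N$.
\end{lemma}

By Definition~\ref{d:extremal}, $\xi$ is extremal when the left hand side
lies in $\crJ(N,\Ds,J)$, and $\chi$ is $(\xi,m+2)$-extremal when the right
hand side does. We thus obtain the main theorem of~\cite{AC}, with no
assumption of compactness or regularity.

\begin{thm}[{\cite[Thm.~1]{AC}}]\label{thm:main}
Suppose that $\chi,\xi\in\crJ_+(N,\Ds,J)$ satisfy $[\chi,\xi]=0$, where
$\dim N=2m+1$. Then $\xi$ is extremal if and only if $\chi$ is
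$(\xi,m+2)$-extremal.
\end{thm}

In~\cite{AC}, Lemma~\ref{l:scal} is deduced from two quoted results. One
identifies the Levi-Civita connection of a Sasaki--Reeb quotient with a
Tanaka--Webster connection (see~\cite{david}). The other is the law governing
Tanaka--Webster scalar curvature under an arbitrary change of contact
form~\cite{JL,lee1}, for which one has to find how the connection changes and
then compute its curvature. For compact $N$, \cite[\S2]{AC} gives a second
explanation, which compares two known momentum maps in infinite dimensions.
None of these results is used below. They can be avoided because both contact
forms are Sasaki, which reduces each scalar curvature to the laplacian of a
single function.

The ingredients of our argument have precedents. Lee~\cite{lee2} related
closed $(m+1,0)$-forms on a CR manifold, such as $\eta\wedge\Theta$, to its
Ricci curvature, and holomorphic volume forms on the cone are a basic tool in
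Sasaki--Einstein geometry~\cite{MSY}. The closest works are those of
Li~\cite{li} and Apostolov--Lahdili--Legendre~\cite[\S4]{ALL}. For cones with
a global (pluri)canonical form, they determine how the transversal
Monge--Amp\`ere equation and Ricci potential depend on the Reeb field; the
first formula in~\eqref{eq:h} is a local counterpart of theirs. The second
formula in~\eqref{eq:h} is the divergence identity familiar from the Futaki
invariant~\cite{futaki}, and Lemma~\ref{l:laplacian} is a case of the usual
rule for the sublaplacian. What we add is the observation that a
$K$-invariant $\Theta$ always exists locally on a dense open set, and that
these formulae then prove Theorem~\ref{thm:main} for every CR manifold of
Sasaki type.

Section~\ref{s:proofs} contains the whole proof. Section~\ref{s:complements}
records some complements, on which the theorem does not depend.

\section{Proofs of Lemmas~\ref{l:laplacian}--\ref{l:scal}}\label{s:proofs}

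On a K\"ahler manifold of complex dimension $m$, write $\d^cv=-\d v\circ J$,
and normalize the trace of $2$-forms by $\tr_\omega\omega=m$. For any function
$v$ and any holomorphic volume form $\Theta$, we have the textbook formulae
\begin{equation}\label{eq:kahler}
\Delta_g v=-\tr_\omega\d\d^c v,\qquad
\Scal(g)=-\Delta_g\log|\Theta|_g^2,
\end{equation}
the second of which expresses that the Ricci form is
$\frac12\d\d^c\log|\Theta|^2_g$ (see~\cite[Ch.~2]{besse}).

All statements below are local, and we shrink neighbourhoods when necessary.
Since $Y$ preserves $\Ds=\ker\eta$ and commutes with $X$, it preserves $\eta$.
As $\eta(Y)=f$, Cartan's formula gives $\d f=-\iota_Y\d\eta$, whence
$\d f(X)=\d f(Y)=0$. Thus $Y$ projects to a vector field on $M$ which
preserves $\omega$ and $J$, and whose contraction with $\omega$ is $-\d f$.
This vector field is $K=J\grad_g f$, which is therefore holomorphic and
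Killing. So far we have not used the positivity of $f$. When $f>0$, the
relation $\tilde\eta=\eta/f$ also gives
\begin{equation}\label{eq:scale}
\tilde\omega=\omega/f\quad\text{and}\quad\tilde g=g/f\qquad\text{on }\Ds.
\end{equation}

\begin{proof}[Proof of Lemma~\textup{\ref{l:laplacian}}]
The function $v$ descends to both quotients. Let $\d^cv$ and $\tilde\d^cv$ be
the resulting $1$-forms, pulled back from $M$ and $\tilde M$. They agree on
$\Ds$, while $\tilde\d^cv(Y)=0$ and $\d^cv(Y)=-\d v(JK)=\ip{\d f,\d v}_g$.
Hence $\tilde\d^cv=\d^cv-\ip{\d f,\d v}_g\,\tilde\eta$, and so
\begin{equation}\label{eq:ddc}
\d\tilde\d^cv=\d\d^cv-\ip{\d f,\d v}_g\,\tilde\omega\qquad\text{on }\Ds.
\end{equation}
Now take the trace, using $\tr_{\tilde\omega}=f\tr_\omega$
and~\eqref{eq:kahler}.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{l:volume}}]
The form $\eta\wedge\Theta$ is $Y$-invariant, since both factors are. It is
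also closed, since $\d\Theta=0$ and $\omega\wedge\Theta=0$ on $M$ for reasons
of type. By Cartan's formula $\d\tilde\Theta=0$, and clearly
$\iota_Y\tilde\Theta=0$, so $\tilde\Theta$ descends to $\tilde M$. On $\Ds$ we
have $\tilde\Theta=f\Theta$. Therefore $\tilde\Theta$ is a nowhere zero closed
form of type $(m,0)$ on $\tilde M$, hence a holomorphic volume form, and
\eqref{eq:scale} gives
\[
|\tilde\Theta|^2_{\tilde g}=f^m\,|f\Theta|^2_g=f^{m+2}\,|\Theta|^2_g .
\]

Next, $\Theta$ is closed of type $(m,0)$, so
$\cL_{JK}\Theta=\d\iota_{JK}\Theta=i\,\d\iota_K\Theta=i\,\cL_K\Theta=0$. Thus
$\grad_g f=-JK$ preserves $\Theta\wedge\bar\Theta$, which is a nonzero
constant multiple of $e^h\omega^m$. This means that
$0=e^{-h}\dv(e^h\grad_g f)=\ip{\d f,\d h}_g-\Delta_g f$.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{l:scal}}]
By continuity, it suffices to work near a point where either $K\neq0$, or $K$
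vanishes on a whole neighbourhood, for such points are dense. In the first
case choose holomorphic coordinates on $M$ with
$K^{1,0}=\partial/\partial z_1$; in the second choose any holomorphic
coordinates. In both cases $\Theta=\d z_1\wedge\cdots\wedge\d z_m$ is
$K$-invariant, and Lemma~\ref{l:volume} applies.

The function $\tilde h=h+(m+2)\log f$ is defined on $\tilde M$ by the left
hand side and on $M$ by the right, so we may take $v=\tilde h$ in
Lemma~\ref{l:laplacian}. Using \eqref{eq:kahler}, \eqref{eq:h} and
$f\Delta_g\log f=\Delta_g f+f^{-1}|\d f|_g^2$, we find
\begin{align*}
\Scal(\tilde g)&=-\Delta_{\tilde g}\tilde h
=-f\Delta_g\tilde h-m\ip{\d f,\d\tilde h}_g\\
&=f\Scal(g)-(m+2)\bigl(\Delta_g f+f^{-1}|\d f|^2_g\bigr)
-m\bigl(\Delta_g f+(m+2)f^{-1}|\d f|^2_g\bigr)\\
&=f\Scal(g)-2(m+1)\Delta_g f-(m+1)(m+2)f^{-1}|\d f|^2_g .
\end{align*}
The last line is $f^{-1}\Scal_{f,m+2}(g)$. Multiplying by $\xi=f\chi$ proves
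the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Complements}\label{s:complements}

In \cite[Lemma~3]{AC}, the section $\xi$ is allowed to vanish and to change
sign. That generality follows from Lemma~\ref{l:scal} by the density argument
used there.

\begin{cor}
For $\xi\in\crJ(N,\Ds,J)$, the section $\Scal_{\xi,m+2}(g_\chi)\,\chi$ is the
same for all Sasaki structures $\chi$ commuting with $\xi$.
\end{cor}

\begin{proof}
The expression~\eqref{eq:weighted} is even in $f$. On the open set where
$\pm\xi$ is positive, Lemma~\ref{l:scal} therefore shows that our section is
$\pm\Scal(g_{\pm\xi})\,\xi$. On the interior of the zero set of $\xi$ it
vanishes. These three open sets have dense union, and neither they nor the
values just found depend on $\chi$.
\end{proof}

\begin{rem}
Definition~\ref{d:extremal} agrees with the definition by Killing potentials
on Sasaki--Reeb quotients. Indeed, for a function $s$ on $M$, let $Z$ be the
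sum of $sX$ and the lift of $J\grad_g s$ to $\Ds$. Then
$\cL_Z\eta=\d s+\iota_Z\d\eta=0$, so $Z=X_{s\chi}$. As $Z$ projects to
$J\grad_g s$, it preserves $J$ on $\Ds$ exactly when this hamiltonian vector
field preserves $J$ on $M$, i.e., is Killing. Hence $s\chi\in\crJ(N,\Ds,J)$ if
and only if $s$ is a Killing potential. Theorem~\ref{thm:main} thus says that
$\tilde g$ is an extremal K\"ahler metric if and only if $\Scal_{f,m+2}(g)$ is
a Killing potential for $g$.
\end{rem}

\begin{rem}
Putting $v=\tilde h$ in~\eqref{eq:ddc}, without taking the trace, compares the
Ricci forms $\rho$ and $\tilde\rho$ of the two quotients:
\[
2\tilde\rho=2\rho+(m+2)\,\d\d^c\log f
-\bigl(f^{-1}\Delta_g f+(m+2)f^{-2}|\d f|^2_g\bigr)\,\omega
\qquad\text{on }\Ds.
\]
This holds on a dense open set, hence everywhere. It recovers, for commuting
Sasaki structures, the transformation law for the Ricci tensor
in~\cite{lee2}.
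\end{rem}

\end{document}
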